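\documentclass{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{enumerate}

\newcommand{\mbf}{\mathbf}
\newcommand{\op}{\operatorname}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\nleq}{\nleqslant}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{notation}[thm]{Notation}
\newtheorem{fact}[thm]{Fact}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}


\begin{document}

\begin{abstract}
Nation and Paolini showed that each free lattice on at least three generators has an undecidable first-order theory. We give a short proof, which uses neither canonical forms nor minimal join covers. It codes any finite graph by two lattice elements, and it works in every lattice which satisfies Whitman's condition and contains the free lattice on three generators.
\end{abstract}

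\title[Undecidability of free lattices]{Undecidability of free lattices: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section{Introduction}

Free algebras lie on both sides of the line between decidable and undecidable theories. Term algebras have decidable theories, by work of Malcev \cite{Malcev}, while free semigroups on two or more generators do not, by work of Quine \cite{Quine}. For free lattices, Whitman \cite{W1} solved the word problem in 1941, but the status of the full theory was settled only recently.

\medskip
Nation and Paolini raised the question in \cite{NaPaI}, found a decision procedure for universal sentences in \cite{NaPaII}, and then obtained the following result, of which we give a new proof.

\begin{thm}[{\cite[Theorem~1.1]{NaPaIII}}]\label{main}
Each of the following has an undecidable first-order theory:
\begin{enumerate}[(1)]
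\item the class of all free lattices;
\item the class of all finitely generated free lattices;
\item the free lattice $\mbf F_\kappa$, for any cardinal $\kappa \geq 3$.
\end{enumerate}
\end{thm}

The three items are instances of one statement, in which (W) denotes Whitman's condition (cf.~\ref{def_W}).

\begin{thm}\label{general}
Let $\mathcal K$ be a class of lattices. If some member of $\mathcal K$ satisfies (W) and has a sublattice isomorphic to $\mbf F_3$, then the first-order theory of $\mathcal K$ is undecidable.
\end{thm}

The proof in \cite{NaPaIII}, which is the only earlier one known to us, codes a ``nice'' bipartite poset by the members of the doubly minimal join covers of a single element. These covers are read off from the canonical form of that element. To reach $\mbf F_3$, one must then go through Whitman's construction of $\mbf F_\omega$ inside $\mbf F_3$ and follow the canonical forms along it.

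\smallskip
We use two elements, $w$ for the vertices of a graph and $e$ for its edges. The vertices are the maximal join prime elements of the ideal below $w$, and distinct vertices $u$, $v$ are adjacent when $uv \leq e$. One application of (W) identifies the vertices. Everything else is a check of inequalities between explicit elements, and so it is unaffected by passing to a larger lattice. For this reason any copy of $\mbf F_\omega$ will do, and $\mbf F_3$ needs no separate treatment. We quote only two theorems of Whitman, on which \cite{NaPaIII} also rests, and Lavrov's theorem on finite graphs, which replaces the theorem of Nies on nice bipartite graphs used there.

\smallskip
The plan of coding finite graphs by joinands, and of moving to $\mbf F_3$ by Whitman's embedding, is due to Nation and Paolini. The use of (W) in Lemma~\ref{vertices} comes from Whitman's theory of canonical forms (cf.~Remark~\ref{canonical}). The final reduction is the standard method of interpretation with parameters, see \cite{Rabin, Nies}, and comparing the meet or join of two elements with a parameter is a familiar coding device in the study of degree structures. Our contribution is the particular coding in \ref{def_graph} and \ref{code}.

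\subsection{Notation}

We write $a+b$ for joins and $ab$ for meets, and $\mbf F_\kappa$ for the free lattice of rank $\kappa$. As in \cite{NaPaIII}, the first-order language of lattices is $\{\leq\}$. Joins and meets are definable in this language, so we use them freely in formulas.

\section{Preliminaries}

We state here the classical results that we need.

\begin{definition}\label{def_W}
A lattice satisfies \emph{Whitman's condition} if, for all $a,b,p,q$,
\[
\mathrm{(W)} \qquad ab \leq p+q \quad\text{implies}\quad a \leq p+q \ \text{ or }\ b \leq p+q \ \text{ or }\ ab \leq p \ \text{ or }\ ab \leq q .
\]
\end{definition}

\begin{fact}[{Whitman \cite{W1, W2}; see \cite[Theorems~1.8 and~1.28]{FJN}}]\label{whitman}
\leavevmode
\begin{enumerate}[(1)]
\item Every free lattice satisfies (W).
\item $\mbf F_3$ has a sublattice isomorphic to $\mbf F_\omega$.
\end{enumerate}
\end{fact}

A \emph{graph} is a nonempty set with a symmetric irreflexive relation $R$. A \emph{graph sentence} is a first-order sentence in the language $\{R\}$.

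\begin{fact}[{Lavrov \cite{Lavrov}; see also \cite[Theorem~4.2]{Nies}}]\label{lavrov}
Let $X$ be a set of graph sentences. Suppose that every sentence true in all graphs belongs to $X$, and that every member of $X$ is true in all finite graphs. Then $X$ is undecidable.
\end{fact}

\section{Join prime elements}

\begin{definition}\label{def_graph}
Let $\mbf L$ be a lattice and let $w, e \in L$.
\begin{enumerate}[(1)]
\item An element $u \leq w$ is \emph{join prime below $w$} if, for all $p, q \leq w$,
\[ u \leq p+q \quad\text{implies}\quad u \leq p \ \text{ or }\ u \leq q . \]
\item $V(w)$ is the set of maximal elements among those join prime below $w$.
\item If $V(w) \neq \varnothing$, then $\Gamma(w,e)$ is the graph on $V(w)$ in which $u$ and $v$ are adjacent if and only if $u \neq v$ and $uv \leq e$.
\end{enumerate}
\end{definition}

Item (1) is a first-order condition on $u$ and $w$, and hence so is ``$u \in V(w)$''.

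\begin{lm}\label{vertices}
Let $\mbf L$ satisfy (W), and let $w = z_1 + \dots + z_n$, where $z_1, \dots, z_n \in L$ are pairwise incomparable. Suppose that each $z_i$ is a meet $a_i b_i$ with $a_i \nleq w$ and $b_i \nleq w$. Then $V(w) = \{z_1, \dots, z_n\}$.
\end{lm}

\begin{proof}
Let $p, q \leq w$ and $z_i = a_i b_i \leq p+q$. Since $p + q \leq w$, neither $a_i$ nor $b_i$ is below $p+q$, so (W) gives $z_i \leq p$ or $z_i \leq q$. Thus each $z_i$ is join prime below $w$.

\smallskip \noindent
If $u$ is any element join prime below $w$, then from $u \leq z_1 + \dots + z_n$ we get $u \leq z_i$ for some $i$, by splitting off one joinand at a time. As the $z_i$ are pairwise incomparable, they are exactly the maximal such elements.
\end{proof}

\section{Undecidability}

In \ref{code} and \ref{coding} we fix a lattice $\mbf L$ which satisfies (W) and has a sublattice isomorphic to $\mbf F_3$.

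\begin{notation}\label{code}
Let $G$ be a graph on $\{1, \dots, n\}$. By Fact~\ref{whitman}(2), there are elements $x_0, \dots, x_{n+1}$ which freely generate a sublattice $\mbf F$ of $\mbf L$. Put
\[
z_i = x_0 x_i \quad (1 \leq i \leq n), \qquad\quad
w = \sum_{i=1}^n z_i, \qquad\quad
e = x_{n+1} + \sum_{i R j} x_i x_j .
\]
The only purpose of $x_{n+1}$ is to cover graphs without edges, for which $e = x_{n+1}$.
\end{notation}

For example, the path with edges $\{1,2\}$ and $\{2,3\}$ gives
\[ w = x_0x_1 + x_0x_2 + x_0x_3, \qquad e = x_4 + x_1x_2 + x_2x_3 . \]

\begin{lm}\label{coding}
In the context of Notation~\ref{code}, the map $i \mapsto z_i$ is an isomorphism from $G$ onto the graph $\Gamma(w,e)$ computed in $\mbf L$.
\end{lm}

\begin{proof}
For $S \subseteq \{0, \dots, n+1\}$, let $h_S$ be the homomorphism from $\mbf F$ to the lattice $\{0 < 1\}$ such that $h_S(x_k) = 1$ exactly when $k \in S$. If $h_S(s) = 1$ and $h_S(t) = 0$, then $s \nleq t$ in $\mbf F$, and so also in $\mbf L$. For all $k$, and for distinct $i, j \in \{1, \dots, n\}$, this gives:
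\begin{enumerate}[(a)]
\item $x_k \nleq w$, taking $S = \{k\}$;
\item $z_i \nleq z_j$, taking $S = \{0, i\}$;
\item $z_i z_j \nleq e$ if $\{i,j\}$ is not an edge of $G$, taking $S = \{0, i, j\}$.
\end{enumerate}
In (c) we have $h_S(e) = 0$ because $S$ contains neither $n+1$ nor both ends of an edge.

\smallskip \noindent
By (a), (b) and Lemma~\ref{vertices}, the map $i \mapsto z_i$ is a bijection onto $V(w)$. If $\{i,j\}$ is an edge of $G$, then $z_i z_j \leq x_i x_j \leq e$. Together with (c), this shows that the map is an isomorphism.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{general}]
Given a graph sentence $\varphi$, take variables $w$, $e$ not occurring in it. Form $\varphi'(w,e)$ by restricting all quantifiers of $\varphi$ to $V(w)$ and replacing each atomic formula $uRv$ by $(u \neq v \ \&\ uv \leq e)$. Let
\[
\varphi^* : \qquad \forall w \, \forall e \ \big( \exists u \, (u \in V(w)) \to \varphi'(w,e) \big).
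\]
The map $\varphi \mapsto \varphi^*$ is computable, and a lattice satisfies $\varphi^*$ if and only if all of its graphs $\Gamma(w,e)$ satisfy $\varphi$. Let $X = \{ \varphi : \varphi^* \in \op{Th}(\mathcal K) \}$.

\smallskip \noindent
If $\varphi$ is true in all graphs, then $\varphi^*$ is true in all lattices, so $\varphi \in X$. If $\varphi \in X$, then $\varphi^*$ holds in a lattice which satisfies (W) and contains $\mbf F_3$, so $\varphi$ is true in all finite graphs by Lemma~\ref{coding}. By Fact~\ref{lavrov}, $X$ is undecidable, and therefore so is $\op{Th}(\mathcal K)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
For $\kappa \geq 3$, the lattice $\mbf F_\kappa$ contains $\mbf F_3$, and it satisfies (W) by Fact~\ref{whitman}(1). So Theorem~\ref{general} applies to $\mathcal K = \{\mbf F_\kappa\}$, which gives (3). It also applies to the classes in (1) and (2), as $\mbf F_3$ belongs to both.
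\end{proof}

\begin{remark}\label{canonical}
The proof did not require $V(w)$ to be finite for all $w$. In a free lattice it is finite, being the set of canonical joinands of $w$ (or $\{w\}$, if $w$ is join irreducible). This follows from \cite[Theorem~1.18]{FJN} by the argument of Lemma~\ref{vertices}. The definability of canonical joinands was already observed in \cite[Section~3]{NaPaIII}. Consequently, for each of the three theories in Theorem~\ref{main}, $\varphi^*$ belongs to the theory if and only if $\varphi$ is true in all finite graphs.
\end{remark}

\begin{thebibliography}{99}

\bibitem{FJN}
R. Freese, J. Je\v{z}ek, and J. B. Nation.
\newblock {\em Free lattices}.
\newblock Mathematical Surveys and Monographs {\bf 42}, American Mathematical Society, 1995.

\bibitem{Lavrov}
I. A. Lavrov.
\newblock {\em The effective non-separability of the set of identically true formulae and the set of finitely refutable formulae for certain elementary theories} (Russian).
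\newblock Algebra i Logika Sem. {\bf 2} (1963), no.~1, 5--18.

\bibitem{Malcev}
A. I. Malcev.
\newblock {\em Axiomatizable classes of locally free algebras of certain types} (Russian).
\newblock Sib. Mat. Zh. {\bf 3} (1962), 729--743.

\bibitem{NaPaI}
J. B. Nation and G. Paolini.
\newblock {\em Elementary properties of free lattices}.
\newblock Forum Math. {\bf 37} (2025), no.~2, 581--592.

\bibitem{NaPaII}
J. B. Nation and G. Paolini.
\newblock {\em Elementary properties of free lattices II: Decidability of the universal theory}.
\newblock Preprint, arXiv:2504.09128, 2025.

\bibitem{NaPaIII}
J. B. Nation and G. Paolini.
\newblock {\em Elementary properties of free lattices III: Undecidability of the full theory}.
\newblock Preprint, arXiv:2511.13149, 2025.

\bibitem{Nies}
A. Nies.
\newblock {\em Undecidable fragments of elementary theories}.
\newblock Algebra Universalis {\bf 35} (1996), 8--33.

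\bibitem{Quine}
W. V. Quine.
\newblock {\em Concatenation as a basis for arithmetic}.
\newblock J. Symb. Log. {\bf 11} (1946), 105--114.

\bibitem{Rabin}
M. O. Rabin.
\newblock {\em A simple method for undecidability proofs and some applications}.
\newblock In: Logic, Methodology and Philosophy of Science (Proc. 1964 Internat. Congr.), North-Holland, 1965, 58--68.

\bibitem{W1}
P. M. Whitman.
\newblock {\em Free lattices}.
\newblock Ann. of Math. (2) {\bf 42} (1941), 325--330.

\bibitem{W2}
P. M. Whitman.
\newblock {\em Free lattices II}.
\newblock Ann. of Math. (2) {\bf 43} (1942), 104--115.

\end{thebibliography}

\end{document}
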